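\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Steady composition and instability of biased populations of competing agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A population of $N$ independent agents competes through a minority rule, and an agent whose score falls to $-z_c$ draws a new strategy from a distribution $P_0$. The model is analyzed without mean field assumptions for large $N$ and $z_c\ge N^{1/2+\epsilon}$. For every $P_0$ on finitely many random strategies, with both preferences represented, it is proved that only one steady composition is possible. It differs from the law previously proposed as universal by a self-generated field, which vanishes only in special cases. The steady state is shown to exist for a class of distributions that includes all those of zero mean. With four or more strategies it is unstable to oscillations for almost every distribution in this class.
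\end{abstract}

\maketitle

Populations of agents who profit from being in the minority are a standard setting for the study of self-organization \cite{arthur94,zhang97}. When unsuccessful agents may change strategy, the population becomes enriched in those who seldom change their decision \cite{johnson99}. The mean field (MF) theory of this effect \cite{hulst99,lo00} was given a general form by V\'azquez \cite{vazquez00},
\begin{equation}
P(x)\propto\frac{P_0(x)}{1-2P_m(x)},\qquad 1-2P_m(x)\propto P_c(x).
\label{old}
\end{equation}
Here $P(x)$ is the stationary fraction of agents with strategy $x$, and $P_0$ is the distribution of new strategies. $P_m$ is the probability of being in the minority and $P_c$ that of taking different decisions in two steps. The second relation was a hypothesis, tested by simulations with symmetric $P_0$ and proposed as universal. Later theories \cite{hod02,nakar03,chen04} are also approximate, and deal mainly with unequal prizes and fines.

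In this work the composition is derived from the microscopic rules for the non-interacting agents of \cite{vazquez00}, with no symmetry imposed on $P_0$. The loss rate is found to contain a second term, as large as the first, so that eq. (\ref{old}) is false in general. The corrected law is exact in the limit considered. It is also shown that the steady state need not attract nearby populations.

The model is defined first, and the estimates that replace the MF approximation are proved. They are then used to obtain three results: the composition of any steady state (I), the existence of that state (II), and its instability (III). The comparison with earlier treatments is left to the end.

Take an odd number $N$ of agents. On each step agent $i$ independently plays $s_i=\pm1$ with mean $x_i$, its strategy. Strategies belong to a finite set $X\subset(-1,1)$ containing numbers of both signs, and agents are called positive or negative according to the sign of $x_i$. Write $v=1-x^2=2P_c(x)$. The minority gains a point and the majority loses one, so agent $i$ loses $s_i\sigma$, where $\sigma={\rm sgn}\sum_js_j$. Its score plus $z_c$ will be called its capital. When the capital reaches zero the agent dies, and a new one is born with capital $z_c$ and a strategy drawn from $P_0$. It is assumed that $P_0>0$ on $X$, and its mean is denoted by $\bar x$.

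The composition to be established is
\begin{equation}
P_*(x)=\frac{\lambda P_0(x)}{u(x)},\qquad u(x)=2P_c(x)+hx,\qquad \sum_x\frac{xP_0(x)}{u(x)}=0,
\label{new}
\end{equation}
where $\lambda$ normalizes $P_*$. On the interval of $h$ where all $u(x)$ are positive, the last sum decreases strictly from $+\infty$ to $-\infty$. Hence the field $h$ is uniquely defined.

Throughout, $N\to\infty$ with $N^{1/2+\epsilon}\le z_c\le N^{1/\epsilon}$ for a fixed $\epsilon\in(0,1/4]$. A lifetime is of order $z_c\sqrt N$, so the process is followed up to $T=\theta z_c\sqrt N$, with $\theta$ arbitrary but fixed. The letters $c$ and $C$ stand for positive constants independent of $N$.

Given the present population, let $b$ be the mean of $\sigma$, and $q_i$ the probability that the agents other than $i$ are tied. Since $s_i$ affects $\sigma$ only in a tie, the expected loss is exactly \cite{lo00}
\begin{equation}
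\langle s_i\sigma\rangle=x_ib+v_iq_i .
\label{loss}
\end{equation}
Put $M=\sum_ix_i$, $V=\sum_iv_i$ and $q=\sqrt{2/\pi V}$. For a sum of independent Bernoulli variables with standard deviation $S$, the Gaussian approximation has error at most $C/S$ for the distribution function and $C/S^2$ for point probabilities \cite{pitman97}. Therefore $b={\rm erf}(M/\sqrt{2V})+O(N^{-1/2})$ and $q_i=qe^{-M^2/2V}+O(N^{-1})$, which give
\begin{equation}
|q_i-q|\le C\left(|b|N^{-1/2}+N^{-1}\right).
\label{qi}
\end{equation}
The two terms of eq. (\ref{loss}) are already comparable when $M$ is of order one, while a random sample of strategies has fluctuations of order $\sqrt N$ in $M$. The first term therefore cannot be dropped, or averaged independently of the population, without an argument.

To control it, set $\gamma=\epsilon/100$ and
\[
\beta=N^{-2\gamma},\quad J=N^{3\gamma},\quad \ell=z_cN^{-\gamma},\quad L=z_cN^{3\gamma},\quad t_0=\sqrt{z_c},
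\]
rounded to integers where they count steps. For any initial condition, the following three properties hold up to time $T$ with probability tending to one.

(a) Over any $r$ consecutive steps, the loss of any agent differs from the sum of eq. (\ref{loss}) by at most $\sqrt r\log N$.

(b) Among any $r$ consecutive newborn agents, the number with strategy $x$ differs from $rP_0(x)$ by at most $\sqrt r\log N$.

(c) For $t\ge t_0$, the number $n_t$ of agents with capital at most $J$ satisfies
\begin{equation}
n_t\le N^\gamma(1+JQ_t),\qquad Q_t=\frac{N}{\sqrt t}+\sum_{j:\ t_j\le t-z_c/2}\frac1{\sqrt{t-t_j}},
\label{nt}
\end{equation}
where the $t_j$ are the times of all births.

Properties (a) and (b) follow from the Azuma--Hoeffding inequality and a union bound over polynomially many cases.

For (c), follow $k$ agents with the same strategy during $r\ge t_0$ steps. Suspend their replacement, which does not affect the event that they all survive. They then act on the others only through the sum of their decisions. Except with probability $e^{-cr}$, there are at least $cr$ steps in which exactly one of them plays $+1$. Given all those sums and the randomness of the other agents, the identities of these lone players are independent and uniform. At least half of these steps have the same $\sigma$; condition also on the decisions in all remaining steps. The $k$ capitals are then a fixed vector plus or minus twice a multinomial vector, with at least $cr/2$ trials and $k$ equiprobable cells. The atoms of the latter are at most $C_kr^{-(k-1)/2}$. Thus all $k$ agents survive and end with capital at most $J$ with probability at most $C_k(J/\sqrt r)^{k-1}$.

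Now take a set $G$ of agents with the same strategy, determined at time $t-r$, and let $n$ of them be alive at time $t$ with capital at most $J$. With $\rho=1+|G|J/\sqrt r$, the last bound gives $\langle\binom nk\rangle\le C_kN\rho^{k-1}$. So $n>N^{\gamma/2}\rho$ has probability at most $C_kN^{1-k\gamma/2}$, and $k$ can be taken as large as desired. Apply this to the initial agents with $r=t$, and to those born in $(t-2r,t-r]$ with $r=z_c/2,z_c,2z_c,\ldots$. Younger agents have capital above $J$. Summing over these $O(\log N)$ sets, with a union bound over $t$, proves (c).

The next step is to show that the population screens its own bias. Introduce the condition
\[
({\rm H}_-)\qquad x<\bar x\ \text{ for all negative }x\in X,\quad\text{and }\bar x\ge0\text{ if }0\in X,
\]
and let $({\rm H}_+)$ be its mirror image. Every $P_0$ satisfies at least one of them. Both hold, which will be called condition (H), exactly when $\bar x=0$ or no strategy lies in the closed interval between $0$ and $\bar x$.

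Fix a constant $A$. Suppose that the initial total capital is at most $ANz_c$ and that $M_{t_0}=o(N)$. Let $T'$ be the first time at which there have been more than $AN$ births, or fewer than $N/A$ agents of one sign are present, or $T$ if that is earlier. The total capital increases only through births. Hence before $T'$ at least $N/2A$ agents of each sign have capital at most $A'z_c$, where $A'=2A(2A+1)$. Divide $[t_0,T')$ into blocks of $\ell$ steps, and call a block \emph{two-sided} if agents of both signs die in it.

\emph{Screening. Under $({\rm H}_-)$, all but $o(N)$ of the deaths of negative agents in $[t_0,T')$ occur in two-sided blocks, and}
\begin{equation}
\sum_{t<T'}|b_t|=o(T).
\label{screen}
\end{equation}
\emph{Under $({\rm H}_+)$ the same holds for positive agents.}

For the proof, let $I'$ be the set of times in $[t_0,T']$ within $2L$ of the start of block $I$. Let $B(I')$ be the number of births in it, and put
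\[
\Gamma_I=\beta\sqrt N+\max_{t\in I'}n_t+\sqrt{B(I')}\,\log N .
\]
There are $O(N^{1/2+\gamma})$ blocks. Each initial agent and each birth contributes to $\sum_I\max_{I'}Q_t$ at most
\[
C\left[(L/\ell)z_c^{-1/4}+\sqrt T/\ell\right]\le CN^{\gamma-\epsilon/2},
\]
and there are $O(N)$ of them. Also $\sum_IB(I')\le CNL/\ell$. By eq. (\ref{nt}) and the Cauchy--Schwarz inequality,
\begin{equation}
\sum_I\Gamma_I\le C\left(N^{1-\gamma}+N^{1+5\gamma-\epsilon/2}+N^{3/4+5\gamma/2}\log N\right)=o(N).
\label{gamma}
\end{equation}
In particular $n_t=o(N)$ uniformly, so only $o(N)$ agents die in any one step after $t_0$.

A death with strategy $x$ changes $M$ by $\bar x-x$ on average. Suppose that $D_-$ negative and $D_+$ positive agents die between times $s$ and $t$, out of $D$ deaths in all. Then $({\rm H}_-)$ and (b) give
\begin{equation}
M_t-M_s\ge cD_--2D_+-C\sqrt D\log N .
\label{star}
\end{equation}

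Call \emph{run} a maximal interval in $[t_0,T')$ on which $M\le-\beta\sqrt N$. During a run, positive agents gain and negative agents lose at an expected rate of at least $c\beta$. By (a), a positive agent falls by at most $\max_r(\sqrt r\log N-c\beta r)<J$. So at most $n_s$ positive agents die in a run that starts at $s$. At its start $M_s=o(N)$, because either $s=t_0$ or $M_s\ge-\beta\sqrt N-2n_{s-1}$. If the run continued to time $s+L$, all negative agents with capital at most $A'z_c$ would have died. Eq. (\ref{star}) would then give $M_{s+L}>0$, which is absurd. Runs therefore last at most $L$ steps.

Let $t_1\le t_0+L$ be the end of the run that starts at $t_0$, or $t_1=t_0$ if there is none. By eq. (\ref{star}), only $o(N)$ negative agents die in $[t_0,t_1)$. Applying the same inequality to the later runs gives
\begin{equation}
M_t\ge-C\Gamma_I\qquad(t\in I,\ t\ge t_1).
\label{lower}
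\end{equation}

Consider now a block in which no positive agent dies, discarding any part of it before $t_1$. By eqs. (\ref{star}) and (\ref{lower}), once $C\Gamma_I$ negative agents have died one has $M\ge\beta\sqrt N$ for the rest of the block. From that moment negative agents gain at rate $c\beta$, so only those with capital at most $J$ can still die. The block thus contains $O(\Gamma_I)$ negative deaths, and eq. (\ref{gamma}) proves the first claim.

For the second claim, let $b^\pm$ be the positive and negative parts of $b$. Eq. (\ref{lower}) gives
\[
\sum_tb_t^-\le t_1+C\ell N^{-1/2}\sum_I\Gamma_I=o(T).
\]
The positive agents together have an expected loss of at least $cNb^+-Nb^-$ per step. They cannot lose more than the $O(Nz_c)$ points ever supplied. By (a), $\sum_t b_t^+\le C(z_c+\sqrt T\log N+\sum_t b_t^-)=o(T)$. This completes the proof of screening.

Two consequences will be used. Define a clock and an accumulated bias by
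\[
\tau_t=\frac1{z_c}\sum_{s<t}q_s,\qquad Y_t=\frac1{z_c}\sum_{s<t}b_s ,
\]
where $q_s$ is the value of $q$ at time $s$. The clock $\tau_t$ is comparable to $t/(z_c\sqrt N)$, and both variables change by $o(1)$ within a block. Eqs. (\ref{qi}) and (\ref{screen}) and property (a) show that, uniformly over all agents and all parts of their lives before $T'$,
\begin{equation}
\text{loss}/z_c=v\,\Delta\tau+x\,\Delta Y+o(1).
\label{line}
\end{equation}

The second consequence is a bound on the variation of $Y$. Let $\kappa=\max_{x\ne0}v/|x|$ and $\tau_*=1/[2(1+\kappa)]$. Take a positive and a negative agent who die in the same block, and a time $t$ in that block. Each has made a net loss between any earlier time $s$ of its life and its death. By eq. (\ref{line}),
\begin{equation}
|Y_t-Y_s|\le\kappa(\tau_t-\tau_s)+o(1)
\label{cone}
\end{equation}
for all $s\le t$ since the birth of the younger one. If this agent is not an initial one, it has lost $z_c$ points in all. Its age on the clock $\tau$ is then at least $1/(1+\kappa)-o(1)$. Thus every agent with $x\ne0$ who dies in a two-sided block is initial or older than $\tau_*$. Moreover, for $t$ in such a block, eq. (\ref{cone}) holds whenever $0\le\tau_t-\tau_s\le\tau_*$.

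The stationary composition can now be computed. Let $P_t(x)$ be the fraction of agents with strategy $x$ at time $t$. A sequence of initial conditions, possibly random, is called \emph{steady with composition} $P$, where $P>0$ on $X$, if it has two properties. First, for every $\theta$, $\max_{t\le T}|P_t(x)-P(x)|\to0$ in probability. Second, the mean capitals at times $0$ and $T$, in units of $z_c$, are bounded in probability as $N\to\infty$, uniformly in $\theta$. The second property excludes populations so rich that nobody is replaced. Nothing is assumed about correlations between agents.

\emph{(I) For every $P_0$, any steady composition equals $P_*$. The net loss of $x$-agents per agent and per step, averaged over $[0,T]$, satisfies}
\begin{equation}
\sqrt N\,[1-2P_m(x)]\longrightarrow\sqrt{\frac2{\pi\lambda}}\;[2P_c(x)+hx]
\label{pm}
\end{equation}
\emph{in probability, as $N\to\infty$ and then $\theta\to\infty$.}

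To prove this, note first that $\sum_xxP(x)=0$. If the sum were positive, say, then $b\ge1/2$ up to time $T$. By (a), the negative agents present at $T/2$ would survive and reach a capital of order $T\gg z_c$, contrary to the second property. Hence $M_{t_0}=o(N)$.

By mirror symmetry one may assume $({\rm H}_-)$. Work on the event that the initial mean capital is at most $Az_c$. The composition is constant up to $o(1)$, so by (b) the negative deaths in any interval before $T'$ are a fixed positive fraction of all deaths in it, up to $o(N)$. At most $N$ of them occur before $t_0$. All but $o(N)$ of the others concern initial agents or agents older than $\tau_*$, so their number is at most $N(1+\tau_{T'}/\tau_*)+o(N)$. Since $\tau_{T'}\le C\theta$ with $C$ independent of $A$, it follows that $T'=T$ for large $A$.

The main point is the factorization that MF theory takes for granted. With $f_t=P_t(x)-P(x)$, it reads
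\begin{equation}
\sum_{t<T}f_t\,(Y_{t+1}-Y_t)=o(1).
\label{factor}
\end{equation}
The steps before $t_0$ contribute $o(1)$. Fix $\delta<1/4A$, and cut $[t_0,T]$ into periods each time a further $\delta N$ agents have died. In period $j$ the total variation of $f$ is at most $2\delta$. Let $\Omega_j$ be the oscillation of $Y$ in this period and $\Delta\tau_j$ its duration. An agent of each sign with capital at most $A'z_c$ survives the period, so eq. (\ref{line}) gives $\Omega_j\le C$. Summation by parts then bounds the contribution of the period to eq. (\ref{factor}) by $2\delta\Omega_j+o(1)$.

Every complete period contains of order $\delta N$ negative deaths, and therefore meets a two-sided block. If period $j+1$ is complete and $\Delta\tau_j+\Delta\tau_{j+1}\le\tau_*$, eq. (\ref{cone}) gives
\[
\Omega_j\le2\kappa(\Delta\tau_j+\Delta\tau_{j+1})+o(1).
\]
At most $2+2\tau_T/\tau_*$ periods fail these conditions. The sum in eq. (\ref{factor}) is thus bounded by $C\delta+o(1)$, with $C$ independent of $\delta$. Letting $\delta\to0$ proves eq. (\ref{factor}).

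Let $NB$ be the number of births up to $T$. Sum eq. (\ref{line}) over all $x$-agents and use (b) and eq. (\ref{factor}). The change of their total capital, in units of $Nz_c$, is
\begin{equation}
P_0(x)B-P(x)\,(v\tau_T+xY_T)+o(1).
\label{balance}
\end{equation}
Here $\tau_T=\theta\sqrt{2/\pi\lambda'}+o(1)$, with $\lambda'=\sum_xvP(x)$. With a probability that tends to one as $\theta\to\infty$, the change is at most $\sqrt\theta$ in absolute value. Dividing by $\tau_T$ gives
\[
P(x)\left(v+x\frac{Y_T}{\tau_T}\right)=P_0(x)\frac{B}{\tau_T}+O(\theta^{-1/2}).
\]
The sum over $x$ shows that $B/\tau_T\to\lambda'$. The equation for any $x\ne0$ then shows that $Y_T/\tau_T$ tends to a constant $h'$. Thus $P(x)(v+h'x)=\lambda'P_0(x)>0$, and $\sum_xxP(x)=0$ identifies $h'=h$ and $\lambda'=\lambda$. The second term of eq. (\ref{balance}) is the total loss of the $x$-agents, which yields eq. (\ref{pm}). This proves (I).

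It follows that eq. (\ref{old}) is correct only when $h=0$, that is, when $\sum_xxP_0(x)/P_c(x)=0$. The binomial distributions of \cite{vazquez00} satisfy this by symmetry. The error can otherwise be large. For $X=\{-1/2,1/2\}$, eq. (\ref{old}) predicts $P=P_0$, whereas the steady composition is $(1/2,1/2)$ for every $P_0$, with $h=3\bar x$.

To show that the steady state exists, and to study its neighborhood, time dependent populations are needed. Suppose that the number of births per agent and the accumulated bias approach smooth functions $B^0(\tau)$ and $Y^0(\tau)$, with $v+x\dot Y^0>0$. By eq. (\ref{line}), the $x$-agents then die in their order of birth, at an age $a=a_x(\tau)$, and
\begin{equation}
\begin{gathered}
va+x[Y^0(\tau)-Y^0(\tau-a)]=1,\qquad P(x,\tau)=P_0(x)[B^0(\tau)-B^0(\tau-a)],\\
\sum_xP(x,\tau)=1,\qquad\sum_xxP(x,\tau)=0 .
\end{gathered}
\label{macro}
\end{equation}
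A \emph{regular solution} is a pair of $C^1$ functions on $(-\infty,\tau_1]$ that satisfies these equations on $[0,\tau_1]$, with $\dot B^0$ and all $v+x\dot Y^0$ bounded away from zero. At each time it assigns to the $x$-agents a continuous positive density of capital on $[0,1]$, in units of $z_c$. This density is $P_0(x)\dot B^0/(v+x\dot Y^0)$, evaluated at their time of birth. The solution $B^0=\lambda\tau$, $Y^0=h\tau$ has composition $P_*$ and uniformly distributed capitals.

\emph{(II) Assume} (H). \emph{Suppose that the initial capitals are at most $z_c$, and that the initial distribution of strategies and capitals converges to that of a regular solution. Then this distribution converges in probability to that of the solution, uniformly for $\tau\le\tau_1$. In particular, a steady state with composition $P_*$ exists.}

Only $o(N)$ agents die before $t_0$, so $M_{t_0}=o(N)$ and screening applies to both signs. Choose $\theta$ so that $\tau_T\ge\tau_1$. It is enough to prove the convergence before $T'$. Indeed one step replaces $o(N)$ agents, so for large $A$ the convergence prevents the stopping conditions from being met before $\tau_1$.

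Proceed by induction over short windows of $\tau$, of fixed length less than $\tau_*$. Place the origin of $\tau$, $Y$ and $Y^0$ at the start of a window. Put $W=Y-Y^0$ and $U_x(\tau)=v\tau+xY^0(\tau)$, so that $\dot U_x\ge u_0$ for some $u_0>0$. Let $H_x(U)$ be the fraction of the population that, in the solution, starts the window with strategy $x$ and capital at most $U$. Let $D_x(t)$ be the fraction of actual agents with strategy $x$ that have died in the window by time $t$.

Apart from $o(N)$ exceptions, the agents who die were present at the start of the window. By eq. (\ref{line}) each dies when $U_x+xW$ reaches its starting capital, up to $o(1)$. For $x\ne0$ almost all these deaths occur in two-sided blocks. Hence
\begin{equation}
H_x\big(U_x(\tau_t)+xW_t\big)-o(1)\le D_x(t)\le\max_{s}H_x\big(U_x(\tau_s)+xW_s\big)+o(1),
\label{sandwich}
\end{equation}
where the maximum is over the times $s\le t$ of the window that lie in two-sided blocks, and is zero if there are none. Eq. (\ref{lower}) and its mirror image, together with the bounds on the initial run, give $M=o(N)$ throughout. By (b), and by the last line of eq. (\ref{macro}),
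\begin{equation}
\sum_x(x-\bar x)\big[D_x(t)-H_x(U_x(\tau_t))\big]=o(1).
\label{neutral}
\end{equation}
Under (H) the coefficient $x-\bar x$ has the sign of $x$.

Define $\omega_\pm=\sum_{\pm x>0}(x-\bar x)xH_x'(0)>0$. Let $Z$ be the largest value of $\max(\omega_+W,-\omega_-W)$ over the two-sided blocks of the window. Suppose it is attained at time $t$ with $W_t=Z/\omega_+$; the other sign is treated in the same way. Since $|\dot Y^0|\le\kappa$, eq. (\ref{cone}) holds for $W$ with constant $2\kappa$.

Take a time $s\le t$ in a two-sided block. Either $\tau_t-\tau_s\le W_t/2\kappa$, and then $W_s\ge-o(1)$, or else $U_x(\tau_s)\le U_x(\tau_t)-u_0W_t/2\kappa$. In both cases, for $x<0$,
\[
U_x(\tau_s)+xW_s\le U_x(\tau_t)+(1-c_1)|x|Z/\omega_-+o(1),\qquad c_1=\min\left(1,\frac{u_0\omega_-}{2\kappa\omega_+}\right).
\]
The constant $c_1$ is bounded below uniformly over the windows. By eq. (\ref{cone}), the relevant arguments of $H_x$ are at most a constant times the length of the window. So for short windows $H_x'$ is within a factor $1\pm\eta$ of $H_x'(0)$, with $\eta$ as small as desired. Inserting eq. (\ref{sandwich}) into eq. (\ref{neutral}) gives
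\[
(1-\eta)Z\le(1+\eta)(1-c_1)Z+o(1),
\]
and $Z=o(1)$ follows on taking $\eta<c_1/2$.

The upper bound in eq. (\ref{sandwich}) now reads $D_x(t)\le H_x(U_x(\tau_t))+o(1)$ at all times. The densities are positive, so the lower bound forces $xW_t\le o(1)$ for both signs of $x$. Thus $W=o(1)$ in the whole window. By eq. (\ref{line}) and (b), all deaths and births follow the solution, which completes the induction. For the solution $B^0=\lambda\tau$, $Y^0=h\tau$ all capitals stay below $[1+o(1)]z_c$, so the state is steady. This proves (II).

Consider finally the stability of this state. Perturb $B^0$ by $\hat Be^{s\tau}$ and $Y^0$ by $\hat Ye^{s\tau}$, where $s$ is now a complex rate. To first order, eq. (\ref{macro}) gives
\begin{equation}
\delta P(x,\tau)=w_x\left(u\hat B/\lambda-x\hat Y\right)e^{s\tau},\qquad w_x=P_*(x)\left(1-e^{-s/u(x)}\right).
\label{mode}
\end{equation}
Let $\mu_k=\sum_xx^kw_x$. The two constraints on $P$ have a nonzero solution if and only if $\Delta=0$, where
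\begin{equation}
\Delta=\mu_2(\mu_0-\mu_2)+\mu_1(\mu_3-\mu_1)=\frac12\sum_{x,y}(x-y)^2(1+xy)\,w_xw_y .
\label{disp}
\end{equation}

If ${\rm Re}\,s>0$, every $w_x$ has positive real part. For symmetric $P_0$ one has $\Delta=\mu_2(\mu_0-\mu_2)$, and both factors have positive real part. For two strategies $\Delta$ is a positive multiple of $w_xw_y$. For three, it is $\prod_xw_x$ times a positive combination of the $1/w_x$. In these cases there is no growing mode, but they are exceptional.

\emph{(III) Suppose that there are at least four strategies and that the lifetimes $1/u(x)$ are linearly independent over the rationals. Then $\Delta$ has non-real zeros with ${\rm Re}\,s>0$. If} (H) \emph{also holds, there is a $\delta>0$ with the following property. Some initial densities, arbitrarily close to the steady ones in the uniform norm, lead the $N$-agent population to a composition at distance at least $\delta$ from $P_*$, with probability tending to one.}

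For the first assertion, regard $\Delta$ as a quadratic form in $w$. With four or more strategies, $\mu_0,\ldots,\mu_3$ are independent linear forms. The first expression in eq. (\ref{disp}) then shows that $\Delta$ has two positive directions. The second shows that $\Delta(e)>0$ for the vector $e_x=P_*(x)/u(x)$. So there is a real vector $\xi$, orthogonal to $e$ with respect to $\Delta$, such that $\Delta(\xi)>0$. Put
\[
w_x^\eta(\zeta)=P_*(x)\left[1-\exp\left(-\frac{\eta\zeta}{u(x)}-\frac{i\eta\xi_x}{P_*(x)}\right)\right].
\]
As $\eta\downarrow0$, locally uniformly in $\zeta$,
\[
\eta^{-2}\Delta(w^\eta(\zeta))\to\Delta(\zeta e+i\xi)=\zeta^2\Delta(e)-\Delta(\xi).
\]
The limit has a positive root. By Hurwitz's theorem, $\Delta(w^\eta(\zeta))$ has an isolated zero with ${\rm Re}\,\zeta>0$ for a small fixed $\eta$. By Kronecker's theorem there are frequencies $\nu_n\to\infty$ such that $e^{-i\nu_n/u(x)}\to e^{-i\eta\xi_x/P_*(x)}$ for all $x$. Along $s=i\nu_n+\eta\zeta$ the vector $w$ of eq. (\ref{mode}) tends to $w^\eta(\zeta)$. A second use of Hurwitz's theorem gives zeros with ${\rm Re}\,s>0$. None of them is real, since $\Delta>0$ for $s>0$. This use of rationally independent delays is familiar from the theory of exponential polynomials \cite{avellar80}.

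For the second assertion, a growing mode is completed to an exact solution by the classical power series method for unstable manifolds. As ${\rm Re}\,s\to\infty$, $\Delta$ tends to a positive constant, so the real parts of its zeros have a finite supremum. Choose a zero $s$ whose real part exceeds half of this supremum, and write $s_{jk}=js+k\bar s$. Then $|\Delta|$ is bounded away from zero on the exponents $s_{jk}$ with $j+k\ge2$.

Seek $B^0-\lambda\tau$, $Y^0-h\tau$ and $\vartheta_x=a_x-1/u(x)$ as series
\[
f=\sum_{j+k\ge1}f_{jk}e^{s_{jk}\tau},
\]
in the Banach algebra with norm $\|f\|=\sum|f_{jk}|$. Evaluation at the delayed time $\tau-1/u-\vartheta$ multiplies the term $(j,k)$ by $\exp[-s_{jk}(1/u+\vartheta)]$. This factor has norm at most
\[
\exp\left[-(j+k)\left({\rm Re}\,s/u-|s|\,\|\vartheta\|\right)\right].
\]
Hence eqs. (\ref{macro}) are analytic near the origin of this space. Their nonlinear part contains only terms with $j+k\ge2$. On such terms the linear part acts separately for each $(j,k)$ and has a bounded inverse, by the bound on $\Delta$.

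Take as first order terms a small multiple of the mode (\ref{mode}) and its complex conjugate. The implicit function theorem gives a unique small solution, which is real by conjugation symmetry. For small amplitude it is regular on $\tau\le-1$, and its densities tend uniformly to the steady ones as $\tau\to-\infty$. Its composition is not constant. Indeed $x/u(x)$ depends on $x$, so the mode (\ref{mode}) does not vanish identically. Choose a time at which the composition is at a distance $2\delta>0$ from $P_*$. Starting the population from the same solution at a much earlier time and applying (II) proves (III).

The independence of the lifetimes is generic. For integers $n_x$ not all zero, $\sum_xn_x/(v+hx)$ is a nonzero rational function of $h$, because the poles $-v/x$ are distinct. So only countably many values of $h$ give a rational relation. By eq. (\ref{new}), each value confines $P_0$ to a hyperplane. With four or more strategies this hyperplane differs from $\bar x=0$, since $v+hx$ cannot be the same for three values of $x$. The hypothesis of (III) thus holds for almost every $P_0$, and also for almost every $P_0$ of zero mean. The binomial distribution of \cite{vazquez00} with $K$ inputs has $2^K-1$ strategies and no growing mode. For $K\ge3$, however, arbitrarily small changes of it that keep the mean zero make the steady state unstable.

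These results may now be compared with the earlier treatments. In the model of Johnson \emph{et al.} \cite{johnson99} all agents share one prediction and follow it with probability $p$. When the new $p$ is drawn independently of the old one, this is the present game with $x=2p-1$, except that $p$ ranges there over all of $[0,1]$. Eq. (\ref{loss}) is due to Lo, Hui and Johnson \cite{lo00}. They noted that it remains valid for asymmetric populations, and obtained their closed form by setting $b=0$ on grounds of symmetry. Eq. (\ref{pm}) gives the value that the bias term actually takes in a steady state.

Chen, Wang and Yuan \cite{chen04} identified the restoring force on $M$ and the cost of its fluctuations within an adiabatic approximation. The screening estimate is a rigorous statement of this kind for equal prize and fine. Nakar and Hod \cite{nakar03} observed oscillations in simulations with $z_c=4$ and $N=10001$, with a period of about $40$ steps for equal prize and fine. Those of (III) belong to the opposite regime, $z_c\gg\sqrt N$, and develop on the time scale $z_c\sqrt N$. Asymmetry introduced through the winning rule, rather than through $P_0$, was studied in \cite{freezing}.

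To summarize, the only possible steady composition of independent competing agents with a large threshold is eq. (\ref{new}). Their loss rate is proportional to $2P_c(x)+hx$, and the law $P\propto P_0/P_c$ is the special case $h=0$. Under (H) the steady state exists, and with four or more strategies it is generically unstable.

All these statements take $N\to\infty$ before the number of lifetimes. It has not been shown that an invariant distribution at finite $N$ is steady in the sense used here, and the long time outcome of the instability is not determined. Existence without (H), thresholds of order $\sqrt N$ or smaller, continuous sets of strategies and agents coupled through a Boolean network \cite{paczuski00} are not covered.

\end{document}
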